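\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newtheorem{ithm}{Theorem}
\newtheorem{iprop}[ithm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\T}{\mathbb{T}}
\newcommand{\uT}{\underline{\mathbb{T}}}
\newcommand{\uA}{\underline{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bF}{\bar{\mathcal{F}}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\GM}{G^{\bullet} \times M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Coker}{\operatorname{Coker}}

\title{Descent of equivariant gerbes to the quotient space,\\
one orbit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

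\maketitle

\begin{abstract}
We give a short proof of Gomi's theorem comparing equivariant gerbes with connection and gerbes with connection over the quotient by a free action. It rests on one explicit contraction of Godement cochains, defined separately over each orbit.
\end{abstract}


\section{Introduction}

Gerbes, due to Giraud \cite{Gi}, are the analogues of circle bundles one cohomological degree higher. Their differential geometry and their equivariant version were developed by Brylinski \cite{Bry1,Bry2}. Below, a \textit{gerbe} has as its band the sheaf $\uT$ of smooth functions with values in the circle group $\T$. A \textit{connection} on it is a connective structure together with a curving. On an equivariant gerbe, both are required to be invariant in the sense of \cite{Go1}.

Let a Lie group $G$ act on a manifold $M$. In \cite{Go2}, Gomi determined which equivariant gerbes with connection over $M$ come from $M/G$, and in how many ways, under the following hypothesis.
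\begin{itemize}
\item[(H)] The action is free and locally trivial, with smooth quotient $q : M \to M/G$. That is, $M/G$ is a manifold covered by open sets $V$ for which $q^{-1}(V)$ is equivariantly diffeomorphic, over $V$, to $G \times V$.
\end{itemize}
The group need not be compact, and both $G$ and $M$ may be infinite dimensional. Our aim is to simplify the proof of his result while keeping this generality.

The result is formulated through the known classifications of gerbes. Write $\GM$ for the simplicial manifold of the action and $\F(N)$ for the smooth Deligne complex. The forms vanishing along $M$ make up a subcomplex $F^1\F(N)$ on $\GM$, with quotient $\bF(N)$. (The definitions are recalled in Sections \ref{sec:SDC} and \ref{sec:EDC}.)

\begin{iprop}[Giraud \cite{Gi}, Brylinski \cite{Bry2}] \label{iprop:plain}
Up to isomorphism, gerbes over a manifold $X$ correspond bijectively to the elements of $H^2(X, \uT)$, and $G$-equivariant gerbes over $M$ to those of $H^2(\GM, \uT)$.
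\end{iprop}

\begin{iprop}[Brylinski \cite{Bry1}, Gomi {\cite[Theorem 5.16]{Go1}}] \label{iprop:conn}
Up to isomorphism, gerbes with connection over a manifold $X$ correspond bijectively to the elements of $H^2(X, \F(2))$, and $G$-equivariant gerbes with connection over $M$ to those of $H^2(\GM, \bF(2))$.
\end{iprop}

These propositions hold for arbitrary actions and say nothing about the quotient. The comparison with the quotient is the content of the key theorem.

\begin{ithm} \label{ithm:key}
Assume {\rm (H)}. For all $m, N \ge 0$, the pull-back
$$
q^* : H^m(M/G, \F(N)) \longrightarrow H^m(\GM, \F(N))
$$
is an isomorphism.
\end{ithm}

Since $\F(0) = \uT$, this contains both comparison theorems of \cite{Go2}, which are the cases $N = 0$ and $m = N$. Now let
$$
\beta : H^m(\GM, \bF(N)) \longrightarrow H^{m+1}(\GM, F^1\F(N))
$$
be the connecting homomorphism. The main theorem reads as follows.

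\begin{ithm}[Gomi \cite{Go2}] \label{ithm:main}
Assume {\rm (H)}. Let $\sC$ be a $G$-equivariant gerbe with connection over $M$, with class $c \in H^2(\GM, \bF(2))$.

(a) $\sC$ is equivariantly isomorphic to the pull-back of a gerbe with connection over $M/G$ if and only if $\beta(c) \in H^3(\GM, F^1\F(2))$ vanishes.

(b) In that case, the set of isomorphism classes of such gerbes with connection over $M/G$ is in bijection with
$$
\Coker\{ \beta : H^1(\GM, \bF(2)) \to H^2(\GM, F^1\F(2)) \}.
$$
\end{ithm}

The idea of our proof is this. A global section of $q$ would contract $\GM$ onto $M/G$, but there are only local sections. Now a cochain in Godement's canonical resolution is a family of germs, one at each point, with no relation imposed between different points. So we may use a different local section over each orbit, and nothing has to be patched. This gives the contraction (\ref{eq:h}), and Theorem \ref{ithm:key} follows in a few lines.

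\medskip

The earlier proofs known to us all contain a passage from local to global. Gomi \cite{Go2} constructs a spectral sequence of Leray type and computes its local terms by a second spectral sequence. He does so for $\uT$ and again for the constant sheaf $\T$, and reaches $\F(N)$ by the Poincar\'e lemma, partitions of unity and the five lemma. Nikolaus and Schweigert \cite{N-S} obtain descent for bundle gerbes with connection from a stackification theorem and a Morita invariance theorem for 2-stacks.

Theorem \ref{ithm:key}, in all degrees, is also an instance of cohomological descent \cite{SGA4,De,Co}, and this gives the shortest previous argument we know. One fixes a site of manifolds and takes an injective resolution of $\F(N)$ on that site. One shows, by local sections and the exactness of sheafification, that the free abelian sheaves on the $G^p \times M$ resolve the one on $M/G$. Mapping into the injectives gives a double complex with exact rows. Finally one compares cohomology on the site with ordinary sheaf cohomology. (For this theory in the smooth setting see \cite{B-X,B-S-S}.) We keep only the local sections and the double complex. The site, its injectives, the sheafification and the comparison are replaced by a formula, which also makes $(q^*)^{-1}$ explicit.

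The ingredients are classical. The resolution is Godement's \cite{God}. Deligne \cite{De} used it on simplicial spaces, and its descent properties are studied in great generality in \cite{R-R}. Inserting a local section is the usual extra degeneracy, a version of which occurs in the local computation of \cite{Go2}. The closest model for our Lemma \ref{lem:contraction} is Murray's exact sequence of differential forms \cite{Mu}, where local contractions are averaged by a partition of unity; see \cite{Bra} for recent formulas of that kind. Such averaging is unavailable for $\uT$. Making a choice at each point instead is a familiar way to contract the \v{C}ech complex of an open cover with coefficients in discontinuous sections. The double complex argument is the one in \cite[\S 8]{B-T}. Our contribution is only to combine these devices so that no local-to-global step remains.

\bigskip

Sections \ref{sec:SDC} and \ref{sec:EDC} recall definitions and standard facts. Section \ref{sec:key} proves Theorem \ref{ithm:key}. We apply it to circle bundles in Section \ref{sec:circle}, and deduce Theorem \ref{ithm:main} in Section \ref{sec:gerbe}. No result of \cite{Go2} is used.

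\begin{conventions}
Manifolds and Lie groups are modeled on Hausdorff locally convex spaces, and maps between them are smooth. In statements about gerbes and circle bundles we assume paracompactness and partitions of unity, as \cite{Go1,Go2} do, in order to quote the classifications. The proof of Theorem \ref{ithm:key} needs neither. Complexes of sheaves start in degree $0$.
\end{conventions}


\section{Smooth Deligne cohomology}
\label{sec:SDC}

\subsection{The smooth Deligne complex}

By a \textit{presheaf on manifolds} we mean a rule $P$ giving an abelian group $P(Y)$ for each manifold $Y$ and functorial pull-backs $f^*$ along smooth maps. It is a \textit{sheaf on manifolds} if it restricts to a sheaf on the open subsets of each $Y$. For $y \in Y$, let $P_y = \varinjlim P(U)$ be the usual stalk, where $U$ runs over the open neighborhoods of $y$ in $Y$. A smooth map $f$ defined merely near $y$ induces a homomorphism $f^* : P_{f(y)} \to P_y$, compatibly with composition.

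Examples of sheaves on manifolds are $\uT$ and the sheaf $\uA^k$ of real $k$-forms.

\begin{dfn}[\cite{Bry1}]
The \textit{smooth Deligne cohomology} $H^m(Y, \F(N))$ is the hypercohomology on $Y$ of the complex
$$
\F(N) : \quad
\uT \xrightarrow{\frac{1}{2\pi\sqrt{-1}} d\log} \uA^1
\xrightarrow{\ d\ } \cdots \xrightarrow{\ d\ } \uA^N .
$$
\end{dfn}

\subsection{The canonical resolution}

We recall Godement's construction \cite[II.4.3]{God}. For a presheaf $P$ on manifolds, define another one, $CP$, by
\begin{equation} \label{eq:C}
CP(Y) = \prod_{y \in Y} P_y, \qquad (f^*a)_y = f^*(a_{f(y)}).
\end{equation}
On each manifold $CP$ is a flabby sheaf, since a family extends by zero. Taking germs gives a map $P \to CP$. It is injective on stalks, with left inverse $a \mapsto a_y$ at $y$.

Put $Q^0P = P$, and let $Q^{j+1}P$ be the presheaf cokernel of $Q^jP \to CQ^jP$. The sequences $0 \to Q^jP \to CQ^jP \to Q^{j+1}P \to 0$ are exact on stalks, and hence so is their splice
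$$
0 \longrightarrow P \longrightarrow CQ^0P \longrightarrow CQ^1P
\longrightarrow CQ^2P \longrightarrow \cdots .
$$
The construction is an additive functor of $P$. Applying it to each term of a complex $\sS$ of sheaves on manifolds and taking the total complex, we obtain a flabby resolution $\sS \to I = I(\sS)$ on every manifold. Its differential $\delta$ commutes with all pull-backs. As $C$ preserves finite direct sums, each term has the form (\ref{eq:C}):
\begin{equation} \label{eq:I}
I^n = CP^n, \qquad P^n = \bigoplus_{j+k=n} Q^j\sS^k .
\end{equation}

We use one standard fact of sheaf theory: a quasi-isomorphism between bounded below complexes of flabby sheaves on a topological space induces a quasi-isomorphism on global sections. (Apply \cite[II.3.1]{God} to the mapping cone.) Since injective sheaves are flabby, it follows that $H^m(Y, \sS) = H^m(I(Y), \delta)$.


\section{Equivariant smooth Deligne cohomology}
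\label{sec:EDC}

\subsection{The simplicial manifold of the action}

The simplicial manifold $\GM$ has $M_p = G^p \times M$ in degree $p \ge 0$. For $p \ge 1$ its faces $\partial_i : M_p \to M_{p-1}$ are
$$
\partial_i(g_1, \ldots, g_p, x) =
\begin{cases}
(g_2, \ldots, g_p, x), & i = 0, \\
(g_1, \ldots, g_i g_{i+1}, \ldots, g_p, x), & 0 < i < p, \\
(g_1, \ldots, g_{p-1}, g_p x), & i = p,
\end{cases}
$$
and its degeneracies insert the unit of $G$.

Put $x_i = g_{i+1} \cdots g_p x$, so that $x_p = x$. For a free action, this identifies the points of $M_p$ with the tuples $(x_0, \ldots, x_p)$ lying in a single orbit, and $\partial_i$ omits $x_i$. We say that such a point \textit{lies over} $q(x_0) \in M/G$. Under (H) we also put $M_{-1} = M/G$ and $\partial_0 = q : M_0 \to M_{-1}$; a point of $M_{-1}$ lies over itself.

\subsection{The cohomology groups}

A \textit{simplicial sheaf} on $\GM$ consists of a sheaf on each $M_p$, $p \ge 0$, with functorial pull-backs along the simplicial structure maps. A sheaf on manifolds restricts to one. Given a complex $\sS$ of simplicial sheaves, take a resolution $\sS \to (J, \delta)$ by simplicial sheaves that are injective on each $M_p$. Then $H^m(\GM, \sS)$ is by definition the total cohomology of the double complex $(J^n(M_p))_{p, n \ge 0}$, with
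\begin{equation} \label{eq:D}
\partial = \sum_{i=0}^{p+1} (-1)^i \partial_i^*, \qquad
D = \partial + (-1)^p \delta
\end{equation}
on the $p$th column.

As usual \cite[5.2]{De}, the canonical resolution can be used in place of $J$. Indeed, (\ref{eq:C}) makes sense for simplicial sheaves. By the fact recalled above, the maps $J \to I(J) \leftarrow I(\sS)$ induce quasi-isomorphisms on each column, and hence on the total complexes.

Thus, if $\sS$ is a complex of sheaves on manifolds, $H^*(\GM, \sS)$ is the total cohomology of
\begin{equation} \label{eq:K}
K^{p,n} = I^n(M_p), \qquad p, n \ge 0.
\end{equation}
Under (H), the map $q^* : H^m(M/G, \sS) \to H^m(\GM, \sS)$ is induced by $q^* : I^m(M/G) \to I^m(M) = K^{0,m}$.

\begin{dfn}[\cite{Go1}]
Let $F^1\uA^k$ be the simplicial sheaf of $k$-forms on $G^p \times M$ that restrict to zero on every slice $\{(g_1, \ldots, g_p)\} \times M$. Let $F^1\F(N)$ be the subcomplex $0 \to F^1\uA^1 \to \cdots \to F^1\uA^N$ of $\F(N)$, and define $\bF(N)$ by the exact sequence
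\begin{equation} \label{eq:ses}
0 \longrightarrow F^1\F(N) \longrightarrow \F(N)
\stackrel{\varphi}{\longrightarrow} \bF(N) \longrightarrow 0.
\end{equation}
The \textit{equivariant smooth Deligne cohomology} of $M$ is $H^m(\GM, \bF(N))$, and $\beta$ is the connecting homomorphism of (\ref{eq:ses}).
\end{dfn}

\subsection{The classifications and the pull-back}
\label{subsec:classify}

Propositions \ref{iprop:plain} and \ref{iprop:conn} also hold for principal $\T$-bundles, with $H^1$, $\F(1)$ and $\bF(1)$ in place of $H^2$, $\F(2)$ and $\bF(2)$; see \cite{Bry1,Bry2,Go1}.

In each case, the class of an object is that of the \v{C}ech cocycle formed from its local data. Suppose that an object over $M/G$ has local data on a cover $\{V_\alpha\}$. For its pull-back, use the inverse images of the $V_\alpha$ in each $M_p$ and the pulled-back data. The equivariant structure is the identity coming from $q\partial_0 = q\partial_1$. So the resulting cocycle is the pulled-back cocycle on $M_0$, with trivial components on $M_p$ for $p > 0$. Hence the pull-back of objects corresponds to $q^*$ in the absence of connections, and to $\varphi \circ q^*$ in their presence.


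\section{Key theorem}
\label{sec:key}

From now on we assume (H).

\subsection{The contraction}

\begin{lem} \label{lem:contraction}
For any presheaf $P$ on manifolds, the complex
$$
0 \longrightarrow CP(M_{-1}) \stackrel{\partial}{\longrightarrow}
CP(M_0) \stackrel{\partial}{\longrightarrow}
CP(M_1) \stackrel{\partial}{\longrightarrow} \cdots
$$
admits a homomorphism $h$ of degree $-1$ such that $\partial h + h \partial = \id$.
\end{lem}

\begin{proof}
For each point $b \in M/G$, choose a trivialization of $q$ over a neighborhood $V_b$ of $b$. It gives a smooth section $s_b : V_b \to M$ and a smooth map $\gamma_b : q^{-1}(V_b) \to G$ with $x = \gamma_b(x) s_b(q(x))$. On the open part of $M_p$ lying over $V_b$, define a map $\sigma_b$ to $M_{p+1}$ by $\sigma_b = s_b$ if $p = -1$, and by
$$
\sigma_b(x_0, \ldots, x_p) = (s_b(q(x_0)), x_0, \ldots, x_p)
$$
if $p \ge 0$. It is smooth, as it sends $(g_1, \ldots, g_p, x)$ to $(\gamma_b(x_0)^{-1}, g_1, \ldots, g_p, x)$. Because the faces omit entries, we have on the whole domain of $\sigma_b$
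\begin{equation} \label{eq:sigma}
\partial_0 \sigma_b = \id, \qquad
\partial_{i+1} \sigma_b = \sigma_b \partial_i \quad (0 \le i \le p).
\end{equation}

For $p \ge -1$, define $h : CP(M_{p+1}) \to CP(M_p)$ by
\begin{equation} \label{eq:h}
(ha)_y = \sigma_b^*(a_{\sigma_b(y)}), \qquad
\text{where $y \in M_p$ lies over $b$},
\end{equation}
and put $h = 0$ on $CP(M_{-1})$. Any family of germs is an element of $CP(M_p)$, so the choices made for different $b$ need not be related.

Let $a \in CP(M_p)$, and let $y \in M_p$ lie over $b$. Each face $\partial_i(y)$ lies over the same $b$. Hence (\ref{eq:C}) and (\ref{eq:sigma}) give
\begin{align*}
(h \partial a)_y
&= \sum_{i=0}^{p+1} (-1)^i (\partial_i \sigma_b)^* (a_{\partial_i \sigma_b(y)}) \\
&= a_y - \sum_{i=0}^{p} (-1)^i \partial_i^* \sigma_b^* (a_{\sigma_b \partial_i(y)})
= a_y - (\partial h a)_y ,
\end{align*}
the last sum being empty if $p = -1$.
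\end{proof}

\subsection{The cohomology of the quotient space}

Theorem \ref{ithm:key} is the case $\sS = \F(N)$ of the next statement.

\begin{thm} \label{thm:key}
For any complex $\sS$ of sheaves on manifolds and any $m \ge 0$, the map $q^* : H^m(M/G, \sS) \to H^m(\GM, \sS)$ is an isomorphism.
\end{thm}

\begin{proof}
Enlarge the double complex (\ref{eq:K}) by the column $K^{-1,n} = I^n(M/G)$, keeping the formulas (\ref{eq:D}). The new total complex is the mapping cone of $q^*$, so we have to show that it is exact. By (\ref{eq:I}), Lemma \ref{lem:contraction} applies to every row.

Let $z = z_{-1} + \cdots + z_p$ be a cocycle, with $z_i$ in the $i$th column. The component of $Dz = 0$ in column $p+1$ reads $\partial z_p = 0$, so $z_p = \partial h z_p$. Therefore the cocycle $z - Dhz_p$ lies in the columns below $p$. Repeating this step until no column is left, we find that $z$ is a coboundary.
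\end{proof}

\begin{rem}
The map $h$ need not commute with $\delta$, and the proof does not require it to. For $p \ge 1$, the step above deletes $z_p$ and adds $(-1)^p \delta h z_p$ to $z_{p-1}$. Apply it to a cocycle $z = z_0 + \cdots + z_m$ of degree $m$ in (\ref{eq:K}), until only a cocycle $z'$ in column $0$ remains. Then $z' = q^* h z'$, and $\delta h z' = 0$ because $q^*$ is injective on cochains. Hence $(q^*)^{-1}[z]$ is represented by
$$
h z' = \sum_{p=0}^m (-1)^{p(p+1)/2} \, h (\delta h)^p z_p .
$$
This is the counterpart of the collating formula of \cite[\S 9]{B-T}.
\end{rem}

Inserting Theorem \ref{ithm:key} into the long exact sequence of (\ref{eq:ses}), we obtain for $N \ge 1$ the exact sequence
\begin{equation} \label{eq:les}
\begin{split}
& H^{N-1}(\GM, \bF(N)) \xrightarrow{\beta} H^N(\GM, F^1\F(N))
\to H^N(M/G, \F(N)) \\
& \qquad \xrightarrow{\varphi \circ q^*} H^N(\GM, \bF(N))
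\xrightarrow{\beta} H^{N+1}(\GM, F^1\F(N)).
\end{split}
\end{equation}


\section{Equivariant circle bundles with connection}
\label{sec:circle}

In degree one we recover the statements of \cite{Go2} on descent of circle bundles.

\begin{prop}
(a) Up to isomorphism, each $G$-equivariant principal $\T$-bundle over $M$ is the pull-back of exactly one principal $\T$-bundle over $M/G$.

(b) Up to isomorphism, a $G$-equivariant principal $\T$-bundle with invariant connection, of class $c \in H^1(\GM, \bF(1))$, is the pull-back of exactly one bundle with connection over $M/G$ if $\beta(c) = 0$, and of none otherwise.
\end{prop}

\begin{proof}
By Subsection \ref{subsec:classify}, part (a) is Theorem \ref{ithm:key} with $m = 1$ and $N = 0$. For (b), the complex $F^1\F(1)$ is the single sheaf $F^1\uA^1$ placed in degree one. So $H^1(\GM, F^1\F(1))$ is a subgroup of $F^1\uA^1(M_0) = 0$, and (\ref{eq:les}) with $N = 1$ gives the claim.
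\end{proof}


\section{Equivariant gerbes with connection}
\label{sec:gerbe}

We begin with the case where no connection is given.

\begin{thm}[\cite{Bry1,Go2}]
Up to isomorphism, each $G$-equivariant gerbe over $M$ is the pull-back of exactly one gerbe over $M/G$.
\end{thm}

\begin{proof}
By Proposition \ref{iprop:plain} and Subsection \ref{subsec:classify}, this is Theorem \ref{ithm:key} with $m = 2$ and $N = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:main}]
By Proposition \ref{iprop:conn} and Subsection \ref{subsec:classify}, the isomorphism classes of gerbes with connection over $M/G$ whose pull-back is equivariantly isomorphic to $\sC$ form the fiber over $c$ of
$$
\varphi \circ q^* : H^2(M/G, \F(2)) \longrightarrow H^2(\GM, \bF(2)).
$$
Take $N = 2$ in (\ref{eq:les}). The fiber is non-empty exactly when $\beta(c) = 0$, which proves (a). A non-empty fiber is a coset of the kernel of $\varphi \circ q^*$. By (\ref{eq:les}), this kernel is isomorphic to the cokernel of $\beta : H^1(\GM, \bF(2)) \to H^2(\GM, F^1\F(2))$, which proves (b).
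\end{proof}


\end{document}
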